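\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,bbm,tikz}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\kf}{\mathbb{K}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\hB}{\widehat{\mathbf{B}}}
\newcommand{\BA}{{}_{\mathbf{B}}\mathcal{A}_2}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sy}{\mathsf{y}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\id}{id}

\theoremstyle{definition}
\newtheorem*{thm*}{Theorem}
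\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title{A short proof of the categorification of quantum boson algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of Qunell's two main theorems on the quantum boson
category: the basis theorem, with faithfulness of the 2-representation on KLR
modules, and the identification of the Grothendieck ring. Both follow from a
lemma stating that every diagram can be built from right to left by four
elementary steps. Our computation of the Grothendieck ring uses neither the
basis theorem nor a bilinear form. It also corrects the ring of coefficients.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

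In this paper, we give a new proof that the monoidal category $\cB(C)$ of
Qunell \cite{Qun} categorifies the quantum boson algebra $B(C)$, and a new
proof of the accompanying basis theorem. The symmetrizable generalized Cartan
matrix $C$, the ground field and the KLR parameters are arbitrary.

\subsection{Quantum boson algebras}

The algebra $B(C)$ comes from Kashiwara's work on crystal bases \cite{Kas}. Its
generators $E_i$ and $F_i$ act on the positive half $U_q^+$ of the quantum group
as multiplication operators and twisted derivations. Khovanov--Lauda
\cite{KL1,KL2} and Rouquier \cite{Rou1,Rou2} categorified $U_q^+$ by projective
modules over the KLR algebras $H_\alpha$. There $E_i$ and $F_i$ become induction
and restriction, and Kang and Kashiwara \cite{KK} lifted their commutation
relation to an isomorphism of functors.

Qunell turned these functors into a category given by generators and relations.
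One adjoins a right dual $F_i$ to each generator $E_i$ of the KLR category,
obtaining $\cA_2(C)$. One then adds certain infinite direct sums and inverts the
Kang--Kashiwara maps, obtaining $\cB(C)$.

The only earlier proofs known to us are those of \cite{Qun}. They begin with
topological lemmas that exclude certain pairings, self-intersections and loops.
A spanning set comes from a homotopy argument modelled on \cite{KL3,Lau}, and
its independence is checked in three stages, starting from a computation in KLR
bimodules. The basis theorem is then used to set up a calculus of fractions.
Finally, $B(C)$ is shown to inject into the Grothendieck ring by comparing a Hom
form with the nondegenerate form of Kashiwara, Kim, Oh and Park \cite{KKOP}.

Freely adjoined duals have also been studied in general. Delpeuch \cite{Del}
showed that a monoidal category embeds fully faithfully when duals are adjoined.
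Coulembier, Street and Van den Bergh \cite{CSV} gave coend formulas for the Hom
spaces whose source or target lies in the original category.
Corollary~\ref{cor:shape}(3) and Proposition~\ref{prop:vacuum} below are KLR
versions of these results. We include their proofs, which take a few lines in
our setting.

\subsection{Main results}

Morphisms in $\cA_2(C)$ are linear combinations of diagrams. The \emph{dotted
pairing} of a diagram records which endpoints are joined and how many dots each
strand carries. A diagram is \emph{minimal} if no two strands cross more than
once. The first theorem of \cite{Qun} is proved here as
Theorem~\ref{thm:basis}.

\begin{thm*}
Let $X$ and $Y$ be words in the $E_i$ and $F_i$. Choose one minimal diagram for
each dotted pairing that is realized by a diagram $X\to Y$. These diagrams form
a basis of $\Hom^\bullet_{\cA_2(C)}(X,Y)$. Moreover, $\cA_2(C)$ acts faithfully
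on graded KLR modules.
\end{thm*}

Let $\bB=\Z[q^{\pm1}][(1-q_i^2)^{-1}:i\in I]$, let ${}_\bB B(C)$ be the
$\bB$-subalgebra of $B(C)$ generated by divided powers, and let $\cB(C)^i$ be
the idempotent completion of $\cB(C)$. The second theorem of \cite{Qun} is
proved here as Theorem~\ref{thm:K0}.

\begin{thm*}
The assignments $E_i\mapsto[E_i]$ and $F_i\mapsto[F_i]$ give an isomorphism of
$\bB$-algebras ${}_\bB B(C)\xrightarrow{\sim}K_0(\cB(C)^i)$.
\end{thm*}

The meaning of $K_0$ needs a correction. In \cite{Qun} it is a topological
Grothendieck group in the style of \cite{NV}, and it is said to be the free
$\bB$-module on the indecomposable objects up to shift. That module is not
closed under multiplication. Already for $\mathfrak{sl}_2$, the coefficient of
$1$ in $F^{(2)}E^{(2)}$ is $(1-q^2)^{-1}(1-q^4)^{-1}\notin\bB$. Nor can one use
the whole split Grothendieck ring $G$ of $\cB(C)^i$, which is uncountable. We
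take $K_0(\cB(C)^i)$ to be the $\bB$-sub\emph{algebra} of $G$ generated by the
indecomposable objects. We also determine all of $G$: it is obtained from
${}_\bB B(C)$ by extending scalars (Proposition~\ref{prop:coeff}).

Our starting point is that every cup and cap in $\cA_2(C)$ points to the right.
A diagram can therefore be read sideways, as a KLR diagram whose strands enter
and leave through the top and bottom edges. Lemma~\ref{lem:comb} makes this
precise by a short induction, and it replaces all of the topology.

For the first theorem, the lemma lets us remove strands one at a time, which
gives a spanning set. It also shows that minimal diagrams can be converted into
minimal KLR diagrams, which gives independence. For the second theorem, the
lemma shows that morphisms out of a word $E\cdots EF\cdots F$ are computed by
the 2-representation. This describes the localization and its indecomposable
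objects. Injectivity then holds because a spanning set of $B(C)$ is sent to a
linearly independent set.

Besides the definitions and statements, we keep three ideas from \cite{Qun}.
These are composing with a sideways crossing to simplify the source of a
diagram, describing $\cB(C)$ by a coreflective subcategory, and, following
\cite{KL3}, reading off indecomposables from a tensor product of two KLR
algebras. No result of \cite{Qun} is used.

\subsection{Organization}

Section~\ref{sec:back} fixes notation and states the results that we quote.
In Section~\ref{sec:main}, Subsections~\ref{sub:A2} and \ref{sub:comb} define
$\cA_2(C)$ and prove the main lemma. Subsection~\ref{sub:faithful} proves the
first theorem. Subsections~\ref{sub:reduced}--\ref{sub:K0} prove the second and
are independent of Subsection~\ref{sub:faithful}. Subsection~\ref{sub:bases}
determines the rings of coefficients.

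\section{Background}\label{sec:back}

\subsection{General notation}

We work over a field $\kf$ and put $\N=\Z_{\ge0}$. A category with graded Hom
spaces $\Hom^\bullet$ is also regarded as a category with shifted objects
$q^nX$, where $\Hom(q^nX,q^mY)=\Hom^\bullet(X,Y)_{n-m}$. For a series
$p=\sum p_nq^n\in\N((q))$ we put
$X^{\oplus p}=\bigoplus_n(q^nX)^{\oplus p_n}$. Tensor products are written by
juxtaposition, which binds more tightly than the composition $\circ$. The name
of an object also stands for its identity morphism.

\subsection{Quantum algebras}

Let $C=(C_{ij})_{i,j\in I}$ be a generalized Cartan matrix, with coprime
positive integers $d_i$ such that $d_iC_{ij}=d_jC_{ji}$. Put $q_i=q^{d_i}$,
$[n]_i=(q_i^n-q_i^{-n})/(q_i-q_i^{-1})$ and $E_i^{(n)}=E_i^n/[n]_i!$. The
$\Q(q)$-algebra $U_q^+$ has generators $E_i$ and the Serre relations
\[
\sum_{a+b=1-C_{ij}}(-1)^aE_i^{(a)}E_jE_i^{(b)}=0\qquad(i\ne j).
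\]

\begin{defn}
The \emph{quantum boson algebra} $B(C)$ is generated over $\Q(q)$ by two
families $E_i$ and $F_i$, each satisfying the Serre relations, subject to
\begin{equation}\label{eq:boson}
F_jE_i=q_i^{-C_{ij}}E_iF_j+\frac{\delta_{ij}}{1-q_i^2}.
\end{equation}
\end{defn}

Let $\iota:U_q^+\to B(C)$ be the homomorphism with $E_i\mapsto E_i$. Let
$\theta:U_q^+\to B(C)$ be the antihomomorphism with $E_i\mapsto F_i$ and
$q\mapsto q^{-1}$. By \eqref{eq:boson}, the products $\iota(u)\theta(v)$ span
$B(C)$.

Put $\bA=\Z[q^{\pm1}]$. The forms ${}_\bA U_q^+$ and ${}_\bB B(C)$ are the
subalgebras generated by the divided powers over $\bA$ and $\bB$ respectively.
We view $\bB$ inside $\Z((q))$. Let $\bB^+\subset\N((q))$ be the semiring
generated by $q^{\pm1}$ and the $(1-q_i^2)^{-1}$. Let $\hB\subset\Z((q))$ be the
ring of series whose coefficients grow at most polynomially. Since
$(1-q)^{-1}\in\bB^+$, a series in $\N((q))$ lies in $\hB$ exactly when it is
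bounded coefficientwise by an element of $\bB^+$.

\subsection{KLR algebras}

Fix polynomials $Q_{ij}(u,v)=Q_{ji}(v,u)$ over $\kf$ with $Q_{ii}=0$. For
$i\ne j$ we require that $u^{-C_{ij}}$ occurs in $Q_{ij}$, and that $Q_{ij}$ is
homogeneous for $\deg u=2d_i$ and $\deg v=2d_j$.

\begin{defn}
The strict monoidal category $\cA_1=\cA_1(C)$ is generated by objects $E_i$,
\emph{dots} $x_i:E_i\to E_i$ of degree $2d_i$, and \emph{crossings}
$\tau_{ij}:E_iE_j\to E_jE_i$ of degree $-d_iC_{ij}$. Writing $y_k$ for a dot on
the $k$th strand from the left, the relations are
\begin{gather}
\tau_{ij}\circ y_1-y_2\circ\tau_{ij}=\delta_{ij}
=y_1\circ\tau_{ij}-\tau_{ij}\circ y_2,\label{eq:slide}\\
\tau_{ji}\circ\tau_{ij}=Q_{ij}(y_1,y_2),\label{eq:square}\\
\tau_{jk}E_i\circ E_j\tau_{ik}\circ\tau_{ij}E_k
-E_k\tau_{ij}\circ\tau_{ik}E_j\circ E_i\tau_{jk}
=\delta_{ik}\frac{Q_{ij}(y_1,y_2)-Q_{ij}(y_3,y_2)}{y_1-y_3}.\label{eq:braid}
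\end{gather}
\end{defn}

We call the objects of $\cA_1$ \emph{positive words}. They have weights in
$\N[I]$, with $\wt E_i=\alpha_i$. The KLR algebra is
$H_\alpha=\End^\bullet(\bigoplus_{\wt P=\alpha}P)^{\mathrm{op}}$, with its usual
generators $x_k,\tau_k$ numbered from the right. We write $1_{*i}$ for the
idempotent of the words beginning with $E_i$.

The category $\cM$ of graded modules over $\bigoplus_\alpha H_\alpha$ is the
category of graded contravariant functors from $\cA_1$ to graded vector spaces.
Put $\sy(P)=\Hom^\bullet_{\cA_1}(-,P)$. We call $\sy(\one)=\kf$ the
\emph{vacuum}. Induction $\sE_i=H_{\alpha+\alpha_i}1_{*i}\otimes_{H_\alpha}-$ is
left adjoint to restriction $\sF_i$. In terms of functors,
$(\sF_iM)(P)=M(E_iP)$, and $(\sE_iM)(P)$ is spanned by tensors $h\otimes m$ with
$h:P\to E_iP'$ and $m\in M(P')$. The functors $\sE_i$ give an action of $\cA_1$
on $\cM$ in which $P$ sends $\sy(P')$ to $\sy(PP')$, naturally in $P$ and $P'$.

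Let $\cU$ be the additive idempotent completion of $\cA_1$. It is equivalent to
the category of finitely generated projective objects of $\cM$. Let $\cS$ be a
set of representatives of its indecomposable objects up to shift, with
$\one\in\cS$. Every object of $\cU$ is uniquely a finite sum of shifts of
members of $\cS$.

\begin{thm}[\cite{KL1,KL2,Rou1,Rou2}]\label{thm:KLR}
The following hold.
\begin{enumerate}
\item Choose a reduced word for each permutation $w$ carrying $P$ to $P'$, and
let $\tau_w$ be the corresponding composite of crossings. The morphisms
$\tau_w\circ y_1^{a_1}\cdots y_n^{a_n}$ form a basis of
$\Hom^\bullet_{\cA_1}(P,P')$.
\item There is an $\bA$-algebra isomorphism from the split Grothendieck ring of
$\cU$ to ${}_\bA U_q^+$ that sends $[E_i]$ to $E_i$. We write $|U|$ for the
image of $[U]$.
\item Graded simple $H_\alpha$-modules are finite-dimensional and absolutely
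simple. Consequently (see \cite[\S3.8]{KL3}), the indecomposable finitely
generated graded projective modules over $H_\alpha\otimes H_\beta^{\mathrm{op}}$
are, without repetition, the shifts of $U\otimes\Hom^\bullet(V,H_\beta)$ for
$U,V\in\cS$ of weights $\alpha,\beta$.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite[Corollary 3.4]{KK}}]\label{thm:KK}
Let $\alpha$ have height $n$. The map $(a\otimes b,c)\mapsto a\tau_nb+c$ is an
isomorphism of graded bimodules
\[
q_i^{-C_{ij}}H_{\alpha+\alpha_i-\alpha_j}1_{*i}\otimes_{H_{\alpha-\alpha_j}}
1_{*j}H_\alpha\ \oplus\ \delta_{ij}H_\alpha[x_{n+1}]
\ \xrightarrow{\ \sim\ }\ 1_{*j}H_{\alpha+\alpha_i}1_{*i}.
\]
\end{thm}

We also use Tits's solution of the word problem in symmetric groups
\cite[Theorem 3.3.1]{BB}. Two reduced words for the same permutation are related
by braid and commutation moves, and these moves turn any nonreduced word into
one with two equal adjacent letters.

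\subsection{Categories}

If a class of morphisms in a monoidal category is stable under tensoring with
objects on both sides, then the tensor product descends to the localization at
that class \cite{Day}. For infinite direct sums we use the following classical
theorem of Azumaya, Crawley--J\'onsson and Warfield.

\begin{thm}[{\cite[Theorems 12.6 and 26.5]{AF}}]\label{thm:KS}
Let a module $M$ be a direct sum of finitely generated modules $M_a$ with local
endomorphism rings. The multiplicity of each isomorphism type among the $M_a$
depends only on $M$. Every direct summand of $M$ is isomorphic to the sum of a
subfamily of the $M_a$.
\end{thm}

This applies to presheaves on a small $\kf$-linear category. They are modules
over the ring obtained by adjoining a unit to the sum of all Hom spaces, and
summands of representable presheaves are cyclic modules.

\section{The quantum boson category}\label{sec:main}

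\subsection{The category with duals}\label{sub:A2}

\begin{defn}[\cite{Qun}]
The strict monoidal category $\cA_2=\cA_2(C)$ is obtained from $\cA_1$ by
adjoining objects $F_i$, \emph{cups} $\eta_i:\one\to F_iE_i$ and \emph{caps}
$\epsilon_i:E_iF_i\to\one$ of degree $0$, subject to the zigzag relations
\[
\epsilon_iE_i\circ E_i\eta_i=E_i,\qquad F_i\epsilon_i\circ\eta_iF_i=F_i.
\]
The \emph{sideways crossing} is
$\sigma_{ij}=F_jE_i\epsilon_j\circ F_j\tau_{ji}F_j\circ\eta_jE_iF_j:
E_iF_j\to F_jE_i$.
\end{defn}

The action of $\cA_1$ on $\cM$ extends to a 2-representation $\Phi$ of $\cA_2$.
It sends $F_i$ to $\sF_i$, and it sends $\eta_i,\epsilon_i$ to the unit and
counit of $\sE_i\dashv\sF_i$.

A \emph{word} is a sequence of letters $E_i$ and $F_i$. Its \emph{front} is its
longest positive prefix. A \emph{layer} is an expression $AgB$, where $A$ and
$B$ are words and $g$ is a dot, crossing, cup or cap. A \emph{diagram} is a
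composable sequence of layers, and the empty sequences are the identity
diagrams. Diagrams span the Hom spaces of $\cA_2$. A \emph{KLR diagram} is a
diagram between positive words that has no cups or caps.

We draw the source at the bottom, with $E$ pointing up and $F$ pointing down. A
diagram then consists of oriented strands. A strand that is not closed
\emph{starts} at an $E$ of the source or an $F$ of the target, and \emph{ends}
at an $F$ of the source or an $E$ of the target. Dotted pairings and minimal
diagrams are defined as in the introduction. A KLR diagram is minimal exactly
when its crossings form a reduced word.

Two diagrams are \emph{isotopic}, written $D\sim D'$, if they are related by
interchange moves and zigzag moves. Isotopic diagrams define the same morphism.
Their strands correspond, with the same endpoints, numbers of dots and numbers
of crossings with each strand.

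\subsection{Combing diagrams}\label{sub:comb}

\begin{defn}
A diagram is \emph{combed} if it is obtained from the identity of $\one$ by a
sequence of the following steps, where $P$ denotes a positive word.
\begin{itemize}
\item[(C1)] Replace $D$ by $E_iD$.
\item[(C2)] Replace $D:E_iX\to Y$ by $F_iD\circ\eta_iX:X\to F_iY$.
\item[(C3)] Replace $D$ by $D\circ PgB$, where $g$ is a dot or a crossing.
\item[(C4)] Replace $D$ by $D\circ P\epsilon_iB$.
\end{itemize}
\end{defn}

In the picture below, a double line stands for an arbitrary word.

\begin{center}
\begin{tikzpicture}[thick,scale=.85]
\draw[->] (0,0)--(0,2);
\draw (.4,1) rectangle (2,1.6); \node at (1.2,1.3) {$D$};
\draw[double] (1.2,0)--(1.2,1); \draw[double] (1.2,1.6)--(1.2,2);
\node at (1,-.5) {(C1)};
\begin{scope}[xshift=3.6cm]
\draw[->] (0,2)--(0,.7) .. controls (0,.2) and (.7,.2) .. (.7,.7)--(.7,1);
\draw (.4,1) rectangle (2,1.6); \node at (1.2,1.3) {$D$};
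\draw[double] (1.6,0)--(1.6,1); \draw[double] (1.2,1.6)--(1.2,2);
\node at (1,-.5) {(C2)};
\end{scope}
\begin{scope}[xshift=7.2cm]
\draw (0,1) rectangle (2.4,1.6); \node at (1.2,1.3) {$D$};
\draw[->] (.2,0)--(.2,1); \draw[->] (.5,0)--(.5,1);
\draw[->] (.9,0)--(1.6,1); \draw[->] (1.6,0)--(.9,1);
\draw[double] (2.1,0)--(2.1,1); \draw[double] (1.2,1.6)--(1.2,2);
\node at (1.2,-.5) {(C3)};
\end{scope}
\begin{scope}[xshift=11.2cm]
\draw (0,1) rectangle (2.4,1.6); \node at (1.2,1.3) {$D$};
\draw[->] (.2,0)--(.2,1); \draw[->] (.5,0)--(.5,1);
\draw[->] (.9,0) .. controls (.9,.8) and (1.6,.8) .. (1.6,0);
\draw[double] (2.1,0)--(2.1,1); \draw[double] (1.2,1.6)--(1.2,2);
\node at (1.2,-.5) {(C4)};
\end{scope}
\end{tikzpicture}
\end{center}

\begin{lem}\label{lem:comb}
Every diagram is isotopic to a combed diagram.
\end{lem}

\begin{proof}
Call a diagram \emph{good} if it is isotopic to a combed one. The four steps
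preserve goodness. Identity diagrams are good by induction on length, since
$\id_{E_iX}=E_i\id_X$ and
$\id_{F_iX}\sim F_i(\id_X\circ\epsilon_iX)\circ\eta_iF_iX$.

It therefore suffices to show that $D\circ\ell$ is good whenever $D:X\to Y$ is
combed and $\ell=AgB:X_0\to X$ is a layer. We use induction on the number of
steps in the construction of $D$. If $A$ is positive and $g$ is not a cup, then
composing with $\ell$ is itself a step. Otherwise $X$ contains an $F$, and the
front of $X$ is a prefix of $A$. In particular $D$ has a last step, applied to
some $D'$.

If this step is (C1), then $A=E_iA'$ and $D\circ\ell=E_i(D'\circ A'gB)$. If it
is (C2), then $D\circ\ell\sim F_i(D'\circ E_i\ell)\circ\eta_iX_0$. Both are good
by induction.

If it is (C3) or (C4), write $D=D'\circ Pg'B'$. When the source of $g'$ lies
within $A$, we interchange $g$ and $g'$. The result is obtained from $D'$ by
composing with one layer and then performing a step, so it is good by
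induction. Since $A$ contains the front of $X$, the only other possibility is
that $g'=\epsilon_i$ and $A=PE_i$. Then $A$ is positive, so $g=\eta_i$, and
$D\circ\ell\sim D'$ by a zigzag move.
\end{proof}

\begin{cor}\label{cor:shape}
Let $D$ be a diagram.
\begin{enumerate}
\item No strand of $D$ is closed or crosses itself.
\item If $F_jE_i$ are adjacent letters of the source, or $E_iF_j$ are adjacent
letters of the target, then the strands at these letters are distinct and do not
cross.
\item If the source and target are positive, then $D$ is isotopic to a KLR
diagram.
\end{enumerate}
\end{cor}

\begin{proof}
We may assume that $D$ is combed. At each stage of its construction, call a
strand \emph{active} if it starts in the front of the source. Steps (C1) and
(C4) each create one strand, and no step joins strands. Crossings are added only
between two different active strands. This proves (1). Note also that an
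inactive strand never becomes active again.

For (2), suppose that $F_jE_i$ occurs in the source. The letter $F_j$ and its
strand were created by a step (C4). Later steps change nothing to the right of
this letter. So the letter $E_i$ was already in place, and its strand was
inactive from then on. Next suppose that $E_iF_j$ occurs in the target. The
letter $F_j$ came from a step (C2), which made its strand inactive. The letter
$E_i$ and its strand were created later, by a step (C1). In both cases the two
strands are different and are never active together.

For (3), steps (C2) and (C4) add a letter $F$ to the target or source, and no
step removes one. So only (C1) and (C3) occur.
\end{proof}

\subsection{Faithfulness of the 2-representation}\label{sub:faithful}

Call two diagrams \emph{equivalent}, written $D\approx D'$, if they are related
by isotopies and by the local moves obtained from \eqref{eq:slide} and
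\eqref{eq:braid} by discarding the terms without crossings. Equivalent diagrams
have the same degree, the same dotted pairing, and the same number of crossings
between any two strands. As morphisms, they differ by a linear combination of
diagrams with fewer crossings.

Call a diagram \emph{null} if it is equivalent to one containing consecutive
layers $A\tau_{ji}B\circ A\tau_{ij}B$. A null diagram is not minimal. By
\eqref{eq:square}, it is a linear combination of diagrams with fewer crossings.
Composites and tensor products involving a null diagram are null.

\begin{lem}\label{lem:normal}
A non-null diagram is minimal. Two non-null diagrams $X\to Y$ with the same
dotted pairing are equivalent.
\end{lem}

\begin{proof}
First let $h$ be a non-null KLR diagram with source $P$. Sliding its dots to the
bottom and applying Tits's theorem shows that $h$ is equivalent to every minimal
KLR diagram with the same dotted pairing. Let $u_{k,a}$ be the diagram that puts
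$a$ dots on the $k$th strand of $P$ and then carries that strand to the left
end. Define $v_{k,a}$ in the same way using the right end of $P$. Suppose that
the $k$th strand of $h$ has $a$ dots and ends at the first, respectively the
last, letter of the target. Then, for some KLR diagram $h'$,
\begin{equation}\label{eq:peel}
h\approx E_ih'\circ u_{k,a},\qquad\text{respectively}\qquad
h\approx h'E_i\circ v_{k,a}.
\end{equation}
We keep the symbols $u_{k,a}$ and $v_{k,a}$ when identity strands are added on
the right. Note that $u_{k,a}$ involves only the first $k$ letters.

We now use induction on the number of strands, the case of no strands being
trivial. Step (C2) is invertible up to isotopy, with inverse
$D\mapsto\epsilon_iY\circ E_iD$. It respects equivalence and does not affect
dots or crossings. So we may assume that $Y$ does not begin with an $F$. Let
$D:X\to Y$ be combed and non-null, and let $P$ be the front of $X$.

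\emph{Case 1: the first letter $E_i$ of $Y$ is joined to a letter of $P$.} Say
that this is the $k$th letter and that the strand has $a$ dots. We claim that
\begin{equation}\label{eq:top}
D\approx E_iD'\circ u_{k,a}
\end{equation}
for some $D'$, and we prove this by induction on the construction of $D$. The
last step is not (C2), and the claim is clear if it is (C1). Otherwise
$D=D_0\circ\ell$, where $D_0$ is again in Case~1, so that
$D_0\approx E_iD_0'\circ u_{k',a'}$. If the step is (C3), apply \eqref{eq:peel}
to $u_{k',a'}\circ\ell$, viewed as a KLR diagram on $P$. If it is (C4), the new
cap starts at the last letter of $P$, which lies to the right of the $k$th. Then
$(k',a')=(k,a)$, and we interchange the cap with $u_{k,a}$. This proves the
claim.

\emph{Case 2: all other diagrams.} Consider the last step other than (C3) in the
construction of $D$. It is not (C2), by our assumption on $Y$. It is not (C1),
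since $D$ would then be in Case~1. So it is (C4). Hence $X=PF_jX'$ and
$D=D_0\circ P_0\epsilon_jX'\circ hF_jX'$ for a KLR diagram $h:P\to P_0E_j$. By
\eqref{eq:peel} and an interchange,
\begin{equation}\label{eq:bottom}
D\approx D'\circ P'\epsilon_jX'\circ v_{k,a},
\end{equation}
where $P'$ is $P$ without its $k$th letter.

The dotted pairing of $D$ determines the case, the numbers $k$ and $a$, and the
dotted pairing of $D'$. The diagram $D'$ is non-null and has one strand fewer
than $D$. In \eqref{eq:top} and \eqref{eq:bottom}, the remaining strand crosses
each strand of $D'$ at most once. Both assertions follow by induction.
\end{proof}

Every dotted pairing that is realized by a diagram is realized by a minimal one.
Indeed, a realization with the fewest crossings is non-null, since deleting a
double crossing does not change the dotted pairing. Let $B_{X,Y}$ be any set
containing exactly one minimal diagram for each dotted pairing realized by a
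diagram $X\to Y$. The sets so denoted in \cite{Qun} are of this kind. There one
fixes a dotless minimal diagram for each pairing and adds dots at a chosen place
on each strand, a dot on $F_i$ being the mate of $x_i$.

\begin{thm}\label{thm:basis}
Each $B_{X,Y}$ is a basis of $\Hom^\bullet_{\cA_2}(X,Y)$, and $\Phi$ is
faithful.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:normal}, a diagram is either null or equivalent to a member of
$B_{X,Y}$. So $B_{X,Y}$ spans, by induction on the number of crossings. It
remains to show that $\Phi$ sends minimal diagrams $X\to Y$ with distinct dotted
pairings to linearly independent transformations.

Suppose first that $X$ and $Y$ are positive. Applying $\Phi$ and evaluating on
the vacuum gives a map $\Hom^\bullet_{\cA_2}(X,Y)\to\Hom^\bullet_{\cA_1}(X,Y)$
that sends each KLR diagram to itself. By Corollary~\ref{cor:shape}(3) and
Theorem~\ref{thm:KLR}(1), one choice of $B_{X,Y}$ is sent to a basis. Any other
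choice also spans, and by Lemma~\ref{lem:normal} it has the same finite number
of elements in each degree. So it too is sent to a basis.

For general $X$ and $Y$, consider the following operations on diagrams
$D:X\to Y$:
\begin{align*}
D&\mapsto D\circ A\sigma_{ij}B &&\text{if }X=AF_jE_iB,&
D&\mapsto A\sigma_{ij}B\circ D &&\text{if }Y=AE_iF_jB,\\
D&\mapsto DE_i\circ X'\eta_i &&\text{if }X=X'F_i,&
D&\mapsto \epsilon_iY'\circ E_iD &&\text{if }Y=F_iY'.
\end{align*}
Each one only repositions endpoints, so it is injective on dotted pairings. Each
one preserves minimality. For the first row this is
Corollary~\ref{cor:shape}(2), and the second row adds no crossings. Since $\Phi$
is monoidal, a linear relation among the $\Phi(D)$ implies the same relation
after any of these operations. Use the first row to move all letters $F$ to the
right end of $X$ and to the left end of $Y$. Then use the second row to remove
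them. This reduces the claim to the positive case.
\end{proof}

\subsection{Morphisms out of reduced words}\label{sub:reduced}

Let $P$ be positive and let $f:P\to Y$ be a morphism of $\cA_2$. On the vacuum,
$\Phi(f)$ is a map $\sy(P)\to\Phi(Y)\sy(\one)$. Write $\ev_Y(f)$ for the image
of $\id_P$. The spaces $W_Y(P)=\Hom^\bullet_{\cA_2}(P,Y)$ form an object $W_Y$
of $\cM$, and $\ev_Y:W_Y\to\Phi(Y)\sy(\one)$ is a morphism.

\begin{prop}[cf.\ \cite{CSV}]\label{prop:vacuum}
The map $\ev_Y$ is an isomorphism for every word $Y$.
\end{prop}

\begin{proof}
We use induction on the length of $Y$. By Corollary~\ref{cor:shape}(3), the
module $W_\one$ is spanned by $\id_\one$, which settles the case $Y=\one$. If
$Y=F_iY'$, adjunction identifies $W_Y$ with $\sF_iW_{Y'}$ and $\ev_Y$ with
$\sF_i(\ev_{Y'})$.

If $Y=E_iY'$, define $\mu:\sE_iW_{Y'}\to W_Y$ by
$h\otimes f\mapsto E_if\circ h$. A combed diagram $P\to E_iY'$ involves no step
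(C4), so its last step other than (C3) is (C1). Hence $\mu$ is surjective by
Lemma~\ref{lem:comb}. The composite $\ev_Y\circ\mu$ equals $\sE_i(\ev_{Y'})$,
which is bijective by induction. So $\mu$ and $\ev_Y$ are both bijective.
\end{proof}

The right dual of $V=E_{i_1}\cdots E_{i_n}$ is $V^*=F_{i_n}\cdots F_{i_1}$. A
morphism $g:V'\to V$ of $\cA_1$ has a mate $g^*:V^*\to V'^*$. A word is
\emph{reduced} if it has the form $UV^*$ with $U$ and $V$ positive. Adjunction
and Proposition~\ref{prop:vacuum} give isomorphisms, natural in $Y$,
\begin{equation}\label{eq:key}
\Hom^\bullet_{\cA_2}(UV^*,Y)\cong\Hom^\bullet_{\cA_2}(U,YV)
\cong\bigl(\Phi(Y)\sy(V)\bigr)(U).
\end{equation}

\begin{cor}\label{cor:triangular}
The space $\Hom^\bullet_{\cA_2}(UV^*,U'V'^*)$ is zero unless $\wt V'\le\wt V$.
If $\wt V'=\wt V$, then $f\otimes g\mapsto fg^*$ is an isomorphism onto it from
$\Hom^\bullet_{\cA_1}(U,U')\otimes\Hom^\bullet_{\cA_1}(V',V)$.
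\end{cor}

\begin{proof}
The module $\Phi(V'^*)\sy(V)$ is the functor
$P\mapsto\Hom^\bullet_{\cA_1}(V'P,V)$. It is zero unless $\wt V'\le\wt V$. When
the weights agree, it is $\sy(\one)\otimes\Hom^\bullet_{\cA_1}(V',V)$. Apply
$\Phi(U')$, evaluate at $U$, and use \eqref{eq:key}, under which $fg^*$
corresponds to $f\otimes g$.
\end{proof}

\subsection{Localization}\label{sub:loc}

Let $\BA$ be the full subcategory of presheaves on $\cA_2$ whose objects are the
finite sums $\bigoplus_kX_k^{\oplus p_k}$, with $X_k$ words and $p_k\in\bB^+$.
(These coproducts are also products, because Hom spaces are bounded below by
Theorem~\ref{thm:basis}. We do not need this.) The tensor product and $\Phi$
extend to $\BA$ by distributing over sums. Let $\cR\subset\BA$ be the full
subcategory of \emph{reduced series}, meaning the objects in which all $X_k$ are
reduced.

\begin{defn}[\cite{Qun}]
Let
\[
\rho_{ij}:q_i^{-C_{ij}}E_iF_j\ \oplus\ \delta_{ij}\bigoplus_{m\ge0}q_i^{2m}\one
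\longrightarrow F_jE_i
\]
have components $\sigma_{ij}$ and $F_ix_i^m\circ\eta_i$. Let $\Sigma$ be the
class of morphisms of $\BA$ generated by identities and the morphisms
$A\rho_{ij}B$, for words $A$ and $B$, under shifts, direct sums and composition.
The \emph{quantum boson category} is $\cB(C)=\BA[\Sigma^{-1}]$.
\end{defn}

The class $\Sigma$ is stable under tensoring with objects. So $\cB(C)$ is
monoidal, as is the localization functor $L$.

\begin{prop}\label{prop:loc}
The functor $L$ restricts to an equivalence $\cR\to\cB(C)$.
\end{prop}

\begin{proof}
On bimodules, $\Phi(\sigma_{ij})$ is $a\otimes b\mapsto a\tau_nb$, and
$\Phi(F_ix_i^m\circ\eta_i)$ is $c\mapsto cx_{n+1}^m$. So $\Phi(\rho_{ij})$ is the
isomorphism of Theorem~\ref{thm:KK}, and $\Phi$ inverts all of $\Sigma$. Both
sides of \eqref{eq:key} commute with sums in $Y$, so \eqref{eq:key} holds for
$Y\in\BA$. It follows that
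\begin{equation}\label{eq:local}
\Hom(Z,s)\text{ is bijective for all }Z\in\cR\text{ and }s\in\Sigma.
\end{equation}

Every object $X$ admits a morphism $r_X:RX\to X$ in $\Sigma$ with $RX\in\cR$,
and we take $r_X=\id$ for $X\in\cR$. For a word, this follows by induction on
the number of pairs of letters with an $F$ to the left of an $E$, since the
words in the source of $A\rho_{ij}B$ have fewer such pairs than its target. For
general $X$, take direct sums.

By \eqref{eq:local}, there is a unique way to make $R$ a functor so that $r$ is
natural. By \eqref{eq:local} and the Yoneda lemma in $\cR$, this functor inverts
$\Sigma$. Hence $R=\bar R\circ L$ for a functor $\bar R:\cB(C)\to\cR$, and
$\bar R\circ L|_\cR$ is the identity. The isomorphisms $L(r_X)$ are natural for
the morphisms $L(f)$, and hence for the inverses $L(s)^{-1}$. These generate
$\cB(C)$, so $L|_\cR\circ\bar R\cong\id$.
\end{proof}

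The functor $R$ is linear and commutes with shifts and with the sums above. Thus
$\cB(C)$ inherits these structures from $\cR$, and $L$ respects them.

\subsection{Identification of \texorpdfstring{$K_0$}{K0}}\label{sub:K0}

By Proposition~\ref{prop:loc}, we may identify the idempotent completion
$\cB(C)^i$ with the category of presheaves that are summands of reduced series.
Let $G$ be its split Grothendieck ring. The functor $\cA_1\to\cB(C)$ extends to
a monoidal functor $\cU\to\cB(C)^i$. Taking mates gives an additive
contravariant functor $V\mapsto V^*$ between the same categories, which reverses
tensor products and shifts.

\begin{lem}\label{lem:G}
The indecomposable objects of $\cB(C)^i$ are, without repetition, the $q^nUV^*$
with $n\in\Z$ and $U,V\in\cS$. The ring $G$ is a $\hB$-algebra, and the classes
$[UV^*]$ form a basis of it over $\hB$.
\end{lem}

\begin{proof}
Let $Z_{\alpha,\beta}$ be the sum of the reduced words $PP'^*$ with
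$\wt P=\alpha$ and $\wt P'=\beta$. By Corollary~\ref{cor:triangular},
\[
\End^\bullet(Z_{\alpha,\beta})^{\mathrm{op}}\cong
H_\alpha\otimes H_\beta^{\mathrm{op}}.
\]
So, by Theorem~\ref{thm:KLR}(3), the object $Z_{\alpha,\beta}$ is a finite sum
of objects $q^nUV^*$ with $U,V\in\cS$ of weights $\alpha,\beta$, and these
objects are indecomposable and pairwise nonisomorphic. Their endomorphism rings
are finite-dimensional, hence local. Corollary~\ref{cor:triangular} also shows
that there are nonzero maps in both directions between $Z_{\alpha,\beta}$ and
$Z_{\alpha',\beta'}$ only if $(\alpha,\beta)=(\alpha',\beta')$. So different
pairs of weights give nonisomorphic objects.

Now Theorem~\ref{thm:KS} shows that each summand of a reduced series is
isomorphic to a finite sum $\bigoplus_{U,V\in\cS}(UV^*)^{\oplus p_{U,V}}$, with
uniquely determined series $p_{U,V}$. These series are bounded by elements of
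$\bB^+$, and every finitely supported family of such series occurs. This gives
the list of indecomposables and identifies $G$ with
$\bigoplus_{U,V}\hB\,[UV^*]$. Finally, tensoring $X$ with $\one^{\oplus p}$ on
either side gives $X^{\oplus p}$, so $G$ is a $\hB$-algebra.
\end{proof}

\begin{defn}
Let $K_0(\cB(C)^i)$ be the $\bB$-subalgebra of $G$ generated by the classes of
the indecomposable objects.
\end{defn}

\begin{thm}\label{thm:K0}
There is an isomorphism of $\bB$-algebras
$\gamma:{}_\bB B(C)\to K_0(\cB(C)^i)$ with $\gamma(E_i)=[E_i]$ and
$\gamma(F_i)=[F_i]$. It sends $\iota(|U|)\,\theta(|V|)$ to $[UV^*]$ for all
$U,V\in\cU$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:G}, the ring $G$ embeds in $G_\Q=\Q((q))\otimes_{\hB}G$. By
Theorem~\ref{thm:KLR}(2), the rule $|U|\mapsto[U]$ extends to a homomorphism
$U_q^+\to G_\Q$. Likewise, $|V|\mapsto[V^*]$ extends to an antihomomorphism that
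inverts $q$. So the $[E_i]$ and the $[F_i]$ satisfy the Serre relations. They
satisfy \eqref{eq:boson} because $\rho_{ij}$ is invertible in $\cB(C)$. We
obtain a $\Q(q)$-algebra homomorphism $\gamma:B(C)\to G_\Q$ with
\[
\gamma(\iota(|U|))=[U],\qquad\gamma(\theta(|V|))=[V^*].
\]

The products $\iota(|U|)\,\theta(|V|)$ with $U,V\in\cS$ span $B(C)$. Their
images $[UV^*]$ are linearly independent by Lemma~\ref{lem:G}. Hence $\gamma$ is
injective.

The $|U|$ with $U\in\cS$ span ${}_\bA U_q^+$ over $\bA$. So ${}_\bB B(C)$ is
generated over $\bB$ by the $\iota(|U|)$ and $\theta(|V|)$. Its image is
generated by the $[U]$ and $[V^*]$, or equivalently by the $[UV^*]$. This image
is $K_0(\cB(C)^i)$.
\end{proof}

\subsection{Applications to bases}\label{sub:bases}

The last proof shows that the indecomposable objects give a $\Q(q)$-basis of
$B(C)$, whose structure constants lie in $\N((q))$. We finish by finding the
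ring over which they form a basis of ${}_\bB B(C)$. Put
$\bB'=\Z[q^{\pm1}][(1-q^n)^{-1}:n\ge1]$, so that $\bB\subset\bB'\subset\hB$.

\begin{prop}\label{prop:coeff}
We have $K_0(\cB(C)^i)=\bigoplus_{U,V\in\cS}\bB'\,[UV^*]$. Moreover, $\gamma$
induces an isomorphism $\hB\otimes_\bB{}_\bB B(C)\xrightarrow{\sim}G$.
\end{prop}

\begin{proof}
In $\cB(C)$ every word is isomorphic to a reduced series, so its class has
coordinates in $\bB$. A product of divided powers is a word divided by quantum
factorials, which are units of $\bB'$. This gives the inclusion $\subset$.

For the other inclusion it suffices to show that $\bB'\subset{}_\bB B(C)$. Put
$\pi_k=(1-q_i^2)(1-q_i^4)\cdots(1-q_i^{2k})$. Relation \eqref{eq:boson} gives
$F_iE_i^{(n)}=q_i^{-2n}E_i^{(n)}F_i+q_i^{1-n}\pi_1^{-1}E_i^{(n-1)}$, and
induction on $m$ then gives
\begin{equation}\label{eq:divided}
F_i^{(m)}E_i^{(n)}=\sum_{k=0}^{\min(m,n)}
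q_i^{k(m+n)-2mn}\,\pi_k^{-1}\,E_i^{(n-k)}F_i^{(m-k)}.
\end{equation}
Taking $m=n$ and using induction on $n$, we find that
$\pi_n^{-1}\in{}_\bB B(C)$ for all $n$. Since $1-q^n$ divides $\pi_n$, the
inclusion follows.

The ring $\bB'$ is a localization of $\bB$ at elements that are invertible in
$\hB$. So $\hB\otimes_\bB\bB'=\hB$, and the last assertion follows from
Lemma~\ref{lem:G}.
\end{proof}

\begin{rem}
By \eqref{eq:divided}, the coefficient of $[\one]$ in
$\gamma(F_i^{(n)}E_i^{(n)})$ is $\pi_n^{-1}$, which is not in $\bB$ for large
$n$. So in every type the $\bB$-span of the indecomposables fails to be a ring,
and some correction to the description of $K_0$ in \cite{Qun} is needed. Ours is
the smallest possible one. It is also a split Grothendieck ring in the usual
sense, because objects are determined by their multiplicities. Namely, it is
that of the full subcategory generated by the indecomposables under tensor
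products and sums with multiplicities in $\bB^+$. Multiplicities are additive
over infinite sums, so such sums impose no further relations.
\end{rem}

\end{document}
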